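# Calculation of all eigenvalues of a strongly chaotic system with one Gaussian wavepacket per level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We apply the time-dependent variational principle to superpositions of Gaussian wavepackets for the Hamiltonian $\hat H=\frac12(\hat p_x^2+\hat p_y^2)+\frac12\hat x^2\hat y^2$. We prove that an explicit family of $(1+o(1))n$ wavepackets gives the first $n$ eigenvalues with an error smaller than any power of $1/n$. No variational calculation can use fewer than $n$ functions, and every direct-product basis needs at least of order $n^2/\ln^2n$. For a fixed level, $M$ wavepackets give an error at most $\exp(-c\sqrt{M/\ln M})$. The ground-state error of the oscillator basis is at least $\exp(-CM^{1/3})$, whatever its frequency.

## I. INTRODUCTION

Gaussian wavepackets are a standard tool of quantum dynamics, because they sit at definite points of phase space and their matrix elements are elementary. They enter eigenvalue calculations in three main ways: (1) a packet is propagated in the local quadratic approximation to the potential [1]; (2) its parameters are evolved by the time-dependent variational principle (TDVP) [2], and the resulting orbits are quantized [3,4]; (3) many packets are spread over the classically allowed region and used as a basis [5–7].

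The accuracy of these methods is harder to establish. Error bounds for a single packet deteriorate on a logarithmic time scale when the motion is chaotic [2]. For the third method, Shimshovitz and Tannor [7], following work of Poirier and Salam [6], gave phase-space arguments and numerical evidence that one basis function per eigenstate suffices in the classical limit. Their examples have bounded allowed regions, and they give no error bound. Rigorous estimates for lattices of Gaussians exist for Helmholtz scattering [8], but do not concern this ratio.

We study the coupled quartic oscillator with $\hbar=1$, normalized as

$$H=2\hat H=-\partial_x^2-\partial_y^2+x^2y^2. \tag{1}$$

Its classical motion is strongly chaotic, and its allowed region has four channels of infinite area along the axes. Simon proved that the spectrum $E_1<E_2\le\cdots$ is discrete [9], and that the number of eigenvalues up to $E$ satisfies [10]

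$$N(E)\sim\pi^{-1}E^{3/2}\ln E. \tag{2}$$

Pattanayak and Schieve [4] quantized the TDVP dynamics of one Gaussian. They obtained 67 levels in a symmetry subspace, within a few percent of the numerical values of Ref. [11], without an error bound. Their rule has two quantum numbers, each $O(E^{3/4})$, so by Eq. (2) it yields a vanishing fraction of the levels. The most accurate values known to us come from oscillator [12] and trigonometric [13] product bases. Reference [12] reports $E_1=1.10822315759$, but only four digits for one level near $E=8$. Liu's recent certified enclosures [14] close at an algebraic rate and assume a confining potential. We know of no published convergence rate for Eq. (1).

We prove two results. Throughout, $C$ and $c$ denote positive absolute constants.

**Theorem 1.** For every $E\ge1$ and $L\ge2$ there is an explicit family of $M$ Gaussian wavepackets whose TDVP eigenvalues $\lambda_k$ satisfy

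$$\lambda_k-e^{-L}\le E_k\le\lambda_k\qquad\text{whenever }E_k\le E. \tag{3}$$

(a) The family can always be chosen with

$$M\le C(L+\ln E)(E^{3/2}+L\ln L).$$

(b) If $E$ is large and $L\le\frac12\ln^2E$, it can be chosen with

$$M\le\frac1\pi E^{3/2}\ln E\left(1+C\frac{\sqrt{L+\ln E}}{\ln E}\right).$$

Taking $E=E_n$ and $L=(\ln n)^{3/2}$ in (b), Eq. (2) gives $M=(1+o(1))n$. This is asymptotically optimal, since $n$ variational eigenvalues require $n$ functions. For a fixed level, (a) gives the error $\exp(-c\sqrt{M/\ln M})$ for large $M$.

**Theorem 2.** (a) For large $n$, any direct-product basis with fewer than $cn^2/\ln^2n$ elements has a mean error of at least $cE_n/\ln E_n$ over the first $n$ Rayleigh–Ritz values.

(b) For large $B$, an oscillator basis with quantum numbers at most $B$ has a ground-state error of at least $\exp(-CB^{2/3})$, uniformly in its frequencies. The usual square and triangular truncations have of order $B^2$ elements.

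Section II sets up the variational dynamics and defines the wavepackets. Section III proves Theorem 1, compares it with the usual bases by proving Theorem 2, and discusses the range of the method.

## II. TDVP DYNAMICS FOR SUPERPOSITIONS OF GAUSSIANS

Write $Q(f)=\|\nabla f\|^2+\|xyf\|^2$ and $\|f\|_Q=Q(f)^{1/2}$. The transverse zero-point energy gives $H\ge-\partial_x^2+|x|$, and likewise in $y$ [9]. The lowest eigenvalue of this one-dimensional operator is $1.018\ldots$, so $\|f\|\le\|f\|_Q$. Averaging the two inequalities gives a separable lower bound on $H$, and hence $N(E)\le CE^3$ for all $E\ge1$.

We restrict the TDVP to the linear span $\mathcal V$ of finitely many wavepackets. The equation of motion for $u\in\mathcal V$ is

$$\langle v,i\dot u\rangle=Q(v,u)\qquad\text{for all }v\in\mathcal V. \tag{4}$$

Let $v_k$ be its orthonormal normal modes, with frequencies $\lambda_1\le\lambda_2\le\cdots$. A state $\sum a_kv_k$ moves on a torus, and the geometric phase around the $k$th cycle is $2\pi|a_k|^2$. The quantization rule of Refs. [3,4] makes every $|a_k|^2$ an integer, so normalization selects a single mode. The TDVP eigenvalues are therefore the Rayleigh–Ritz values $\lambda_k$.

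The following standard Galerkin argument [15] reduces the error analysis to the approximation of eigenfunctions.

**Lemma 1.** Suppose that every normalized eigenfunction with eigenvalue at most $E$ lies within $\delta$ of $\mathcal V$ in the norm $\|\cdot\|_Q$. If $d=\delta\sqrt{N(E)}\le\frac12$, then

$$0\le\lambda_k-E_k\le6Ed\qquad(E_k\le E). \tag{5}$$

If $f$ is a normalized combination of these eigenfunctions and $u(0)$ is its orthogonal projection on $\mathcal V$, the solution of Eq. (4) satisfies

$$\|u(t)-e^{-itH}f\|\le(2+E|t|)d. \tag{6}$$

*Proof.* Let $\mathcal R$ be the $Q$-orthogonal projection on $\mathcal V$. The Cauchy–Schwarz inequality gives $\|f-\mathcal Rf\|_Q\le d\|f\|$ for all such combinations. Hence $\|\mathcal Rf\|\ge(1-d)\|f\|$, while $Q(\mathcal Rf)\le Q(f)$. The min-max principle gives $E_k\le\lambda_k\le E_k/(1-d)^2$, which implies Eq. (5).

Put $f(t)=e^{-itH}f$ and $z=u-\mathcal Rf(t)$. For $v\in\mathcal V$,

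$$\langle v,i\dot z\rangle-Q(v,z)=\langle v,i(1-\mathcal R)\dot f\rangle.$$

Taking $v=z$ and imaginary parts shows that $\|z\|$ changes at a rate at most $Ed$. Since $\|z(0)\|\le d$, Eq. (6) follows. ∎

We now define the wavepackets. They follow the adiabatic picture of the channels [10,16], although no adiabatic approximation is made. Choose an integer $\alpha\ge1$ and numbers $\epsilon,\eta$ with

$$1/\alpha\le\epsilon\le1,\qquad0<\eta\le\epsilon/400.$$

Here $\alpha$ controls the accuracy, $\epsilon$ the overlap of neighboring cells, and $\eta$ their relative length. Set

$$\rho=\frac{130\eta}{\epsilon},\qquad K=\left\lceil\frac{10\alpha}{\ln(1/\rho)}\right\rceil,\qquad S=\frac{\alpha}{\eta^3},\qquad R=3E^{1/4}+S^{1/3}.$$

Then $K\le9\alpha$, $\rho^K\le e^{-10\alpha}$, $E\le R^4/81$, $S\le R^3$ and $1/\eta\le R$.

The positive $x$ axis is divided into cells with centers $X_j$, half-lengths $\ell_j$ and periods $T_j$:

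$$X_j=Rq^j,\qquad q=\frac{1+\eta}{1-\eta},\qquad\ell_j=\eta X_j\ge1,\qquad T_j=2(1+2\epsilon)\ell_j\qquad(j\ge0).$$

Let $\phi_m(y;X)$ be the normalized eigenfunction of $-\partial_y^2+X^2y^2$ with eigenvalue $(2m+1)X$. The *channel packets* are

$$\gamma_j(x)\,e^{ip_lx}\,\phi_m(y;X_j),\qquad\gamma_j(x)=e^{-\alpha(x-X_j)^2/\ell_j^2},\qquad p_l=\frac{2\pi l}{T_j}, \tag{7}$$

with $l\in\mathbb Z$ and $m\ge0$. Writing $s_+=\max(s,0)$, we keep a packet if

$$p_l^2+X_j\big[2(m-2K)_++1\big]\le\Lambda_j,\qquad\Lambda_j=(1+\epsilon)E+\frac{S^2}{X_j^2}. \tag{8}$$

We also keep its images under rotations by multiples of $\pi/2$. The *core packets* are

$$\gamma_c(\mathbf r)e^{i\mathbf p\cdot\mathbf r},\qquad\gamma_c=e^{-\alpha|\mathbf r|^2/R^2},\qquad\mathbf p\in\frac{\pi}{2R}\mathbb Z^2,\qquad|\mathbf p|\le3R^2. \tag{9}$$

There are at most $25R^6$ of these.

From now on $\mathcal V$ is the span of all the kept packets. Its overlap and Hamiltonian matrices consist of Gaussian integrals of polynomials, and so are known in closed form.

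A cell contains kept packets only if $X_j\le\Lambda_j$, which forces $X_j\le X_*=4E+2S^{2/3}\le R^4$. Since $\ln q\ge2\eta$, the number $J$ of occupied cells in one channel satisfies

$$J\le1+\frac{\ln(X_*/R)}{2\eta}\le CR^2. \tag{10}$$

## III. EIGENVALUES FOR THE $x^2y^2$ HAMILTONIAN

Let $\psi$ be a normalized eigenfunction with eigenvalue $E_k\le E$. We show that

$$\inf_{u\in\mathcal V}\|\psi-u\|_Q\le CR^9e^{-\epsilon\alpha}. \tag{11}$$

The plan is to cut $\psi$ into cells, divide each piece by the Gaussian of its cell, and expand the quotient in a Fourier series. Windowed Fourier series of this kind are familiar from frame theory [17]. The main step is to show that the Schrödinger equation makes the discarded coefficients small enough to absorb the large factor $1/\gamma_j$.

**Cutoffs.** We use Ehrenpreis cutoffs [18]. Put $D=20\alpha$. Convolve the unit step with $D$ normalized centered boxes of width $1/D$, and with a smooth probability density supported in $[-\frac12,\frac12]$. The result $\theta$ increases from 0 to 1 within $[-1,1]$. Placing one derivative on each of $i$ boxes gives $|\theta^{(i)}|\le(2D)^i$ for $i\le D$. Define

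$$\theta_j(x)=\theta\!\left(\frac{x-(1-\eta)X_j}{\epsilon\ell_j/q}\right),\qquad\chi_j=\theta_j-\theta_{j+1},\qquad\chi_c(x)=1-\theta_0(|x|).$$

The function $\chi_j$ is supported in $I_j=\{|x-X_j|\le(1+\epsilon)\ell_j\}$, and $|\chi_j^{(i)}|\le(4D/\epsilon\ell_j)^i$ for $i\le D$. The intervals $I_j$ have bounded overlap, and $\chi_c$ is supported in $[-R,R]$. We have the partition

$$1=\chi_c(x)\chi_c(y)+\sum_{j\ge0}\sum_\pm\big[\chi_j(\pm x)+\chi_j(\pm y)\big]-\theta_0(|x|)\theta_0(|y|). \tag{12}$$

We treat the channel, core and corner terms in turn. By rotational symmetry it suffices to consider one channel.

**Discarded coefficients in a channel.** Fix a cell and drop the index $j$. Put

$$b=\frac{\eta S}{X}=\frac{\alpha}{\eta\ell},\qquad\text{so that}\qquad\frac{5D}{\epsilon\ell}\le b\le\eta R^2.$$

For smooth $w(x)$ supported in $I$, define

$$|w|_i=\max_{s\le i}\,b^{-s}\sup|w^{(s)}|.$$

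Cauchy's estimate on circles of radius $\ell$ gives $|(1/\gamma)^{(i)}|\le e^{9\alpha}(D/\ell)^i$ on $I$ for $i\le D$. By the Leibniz rule,

$$|\chi|_D\le1,\qquad|\chi/\gamma|_D\le e^{9\alpha}. \tag{13}$$

On the strip $\Sigma=\{|x-X|\le T/2\}$, let $c_{lm}(w)$ be the coefficients of $w\psi$ in the orthonormal basis $T^{-1/2}e^{ip_lx}\phi_m(y;X)$. This basis diagonalizes the periodic form

$$Q_\Sigma(f)=\int_\Sigma\big(|\nabla f|^2+X^2y^2|f|^2\big),$$

with eigenvalues $h_{lm}=p_l^2+(2m+1)X\ge1$. Introduce the local energy

$$\mathcal E=\int_{I\times\mathbb R}\big(|\nabla\psi|^2+(1+x^2y^2)|\psi|^2\big).$$

Since $x\ge X/2$ on $I$ and $b\le R^2$,

$$Q_\Sigma(w\psi)\le CR^4|w|_1^2\,\mathcal E. \tag{14}$$

**Lemma 2.** The sum over all $(l,m)$ that violate Eq. (8) obeys

$$\Big(\sum h_{lm}|c_{lm}(w)|^2\Big)^{1/2}\le CR^2e^{-10\alpha}|w|_D\,\mathcal E^{1/2}. \tag{15}$$

*Proof.* The eigenvalue equation gives

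$$(-\Delta+X^2y^2-E_k)(w\psi)=-2\partial_x(w'\psi)+w''\psi-y^2(x^2-X^2)w\psi.$$

Taking coefficients,

$$(h_{lm}-E_k)c_{lm}(w)=-2ip_lc_{lm}(w')+c_{lm}(w'')-\sum_{m'}\langle\phi_m,y^2\phi_{m'}\rangle\,c_{lm'}\big((x^2-X^2)w\big). \tag{16}$$

Only $m'=m$ and $m'=m\pm2$ contribute. The oscillator matrix elements are at most $(2m+1)/X\le h_{lm}/X^2$ in modulus, and $h_{lm}\le5h_{lm'}$.

For $i\le D$, multiplication by $x-X$ increases $|w|_i$ by a factor at most $2\ell+D/b\le3\eta X$. For $x+X$ the factor is at most $3X$. Hence, if $|w|_i\le1$, the three functions

$$w_1=\frac{w'}b,\qquad w_2=\frac{w''}{b^2},\qquad w_3=\frac{(x^2-X^2)w}{9\eta X^2}$$

all have $|\cdot|_{i-2}\le1$.

For $0\le r\le K$ define

$$\Omega_r=\big\{(l,m):p_l^2+X[2(m-2r)_++1]>\Lambda\big\}.$$

The discarded set is $\Omega_K$. If $r\ge1$, $(l,m)\in\Omega_r$ and $|m'-m|\le2$, then $(l,m')\in\Omega_{r-1}$. On every $\Omega_r$ we have $h_{lm}>\Lambda$, so

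$$h_{lm}-E_k\ge\tfrac12\epsilon h_{lm},\qquad b\le\eta h_{lm}^{1/2}.$$

On $\Omega_r$, Eq. (16) therefore gives

$$|c_{lm}(w)|\le\frac2\epsilon\Big[2\eta|c_{lm}(w_1)|+\eta^2|c_{lm}(w_2)|+9\eta\sum_{m'}|c_{lm'}(w_3)|\Big].$$

Let $F_r$ be the supremum of $\big(\sum_{\Omega_r}h_{lm}|c_{lm}(w)|^2\big)^{1/2}$ over $|w|_{2r+1}\le1$. Since $2K+1\le D$, Minkowski's inequality gives, for $1\le r\le K$,

$$F_r\le\frac{2\eta}{\epsilon}\big(3+27\sqrt5\big)F_{r-1}\le\rho F_{r-1}.$$

Equation (14) bounds $F_0$ by $CR^2\mathcal E^{1/2}$, and $\rho^K\le e^{-10\alpha}$. ∎

**Reconstruction in a channel.** Let $G$ be the $T$-periodic extension of $\chi\psi/\gamma$. Split its expansion into kept and discarded terms, $G=G_1+G_2$. Then $u=\gamma G_1$ is a combination of the kept packets (7), and

$$\chi\psi-u=\gamma G_2-\sum_{r\ne0}A_r. \tag{17}$$

Here the periodic copies are

$$A_r(x+rT,y)=\kappa_r(x)\chi(x)\psi(x,y),\qquad\kappa_r(x)=\frac{\gamma(x+rT)}{\gamma(x)}.$$

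Put $t=(x-X)/\ell$ and $s=2(1+2\epsilon)r$. On $I$ we have $|t|\le1+\epsilon$, so

$$(t+s)^2-t^2\ge|s|\,(|s|-2-2\epsilon)\ge4\epsilon r^2.$$

Thus, on $I$,

$$\kappa_r\le e^{-4\epsilon\alpha r^2},\qquad|\kappa_r'|\le12\alpha|r|\kappa_r,\qquad|x+rT|\le2|r|X.$$

Equation (14) and $\epsilon\alpha\ge1$ now give

$$\sum_{r\ne0}\|A_r\|_Q\le C\alpha R^2e^{-4\epsilon\alpha}\mathcal E^{1/2}.$$

On the $r$th translate of $\Sigma$ we have $|t|\ge2|r|-1$. The suprema of $(1+x^2/X^2)\gamma^2+\gamma'^2$ over these translates therefore sum to at most $C\alpha^2$. It follows that $Q(\gamma G_2)\le C\alpha^2Q_\Sigma(G_2)$, and Eqs. (13) and (15) give

$$\|\gamma G_2\|_Q\le C\alpha R^2e^{-\alpha}\mathcal E^{1/2}.$$

Since $\alpha\le R^3$ and $\mathcal E\le E+1\le R^4$, the error (17) is at most $CR^7e^{-\epsilon\alpha}$. By Eq. (10), the occupied cells together contribute at most $CR^9e^{-\epsilon\alpha}$.

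In an unoccupied cell every coefficient is discarded. Lemma 2 with $w=\chi_j$ gives $Q(\chi_j\psi)\le CR^4e^{-20\alpha}\mathcal E_j$. By bounded overlap, the sum of $\chi_j\psi$ over all these cells has $Q$-norm at most $CR^4e^{-10\alpha}$.

**The core.** Take $b=\eta S/R$ and define $|w|_i$ with partial derivatives in both variables, for $w$ supported in $[-R,R]^2$. Cauchy's estimate on circles of radius $R$ gives

$$|w_c|_D\le e^{8\alpha},\qquad w_c=\chi_c(x)\chi_c(y)/\gamma_c.$$

Let $c_{\mathbf p}(w)$ be the normalized Fourier coefficients of $w\psi$ on $[-2R,2R]^2$. As in Eq. (16),

$$(|\mathbf p|^2-E_k)c_{\mathbf p}(w)=-2i\mathbf p\cdot c_{\mathbf p}(\nabla w)+c_{\mathbf p}(\Delta w)-c_{\mathbf p}(x^2y^2w).$$

Multiplication by $x^2y^2$ increases $|w|_i$ by a factor at most $(R+D/b)^4\le2R^4$. For $|\mathbf p|>3R^2$, each step of the iteration in Lemma 2 thus gains the factor

$$\frac{4|\mathbf p|b+2b^2+2R^4}{|\mathbf p|^2-E}<\frac14<e^{-1}.$$

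Starting from $\|\nabla(w\psi)\|\le CR^2|w|_1$, we perform $9\alpha$ steps, which use $18\alpha+1\le D$ derivatives. This yields

$$\Big(\sum_{|\mathbf p|>3R^2}|\mathbf p|^2|c_{\mathbf p}(w_c)|^2\Big)^{1/2}\le CR^2e^{-\alpha}.$$

We reconstruct as in Eq. (17), now with the packets (9). The copy displaced by $4R\mathbf n$, with $\mathbf n\in\mathbb Z^2\setminus\{0\}$, carries a factor at most $e^{-8\alpha|\mathbf n|^2}$. On that copy the potential is at most $CR^4|\mathbf n|^4$. Multiplication by $\gamma_c$ maps the periodic $H^1$ norm to the $Q$-norm with a factor at most $C(\alpha+R^2)$. Hence $\chi_c(x)\chi_c(y)\psi$ lies within $CR^5e^{-\alpha}$ of $\mathcal V$.

**The corners.** We use Agmon's identity [19], valid for real bounded Lipschitz $g$:

$$Q(g\psi)=E_k\|g\psi\|^2+\|\psi\nabla g\|^2. \tag{18}$$

Put $s=\min(|x|,|y|)$ and

$$g=\exp\Big[\tfrac{R^2}{10}\min\{R,(s-R/2)_+\}\Big]-1.$$

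On the support of $g$ the potential is at least $R^4/16$, and $|\nabla g|\le R^2(g+1)/10$. Therefore

$$\Big(\frac1{16}-\frac1{81}-\frac1{50}\Big)\|g\psi\|^2\le\frac1{50},$$

so $\|g\psi\|\le1$. On the support of $\zeta=\theta_0(|x|)\theta_0(|y|)$ we have $s\ge0.9R$, and hence $g\ge e^{R^3/25}-1\ge e^\alpha$. Applying Eq. (18) to $\zeta$ gives $\|\zeta\psi\|_Q\le CR^2e^{-\alpha}$.

This accounts for every term of Eq. (12) and proves Eq. (11). Since $\sqrt{N(E)}\le CR^6$, Lemma 1 gives the enclosure (3) as soon as

$$CR^{19}e^{-\epsilon\alpha}\le e^{-L}. \tag{19}$$

**The number of wavepackets.** In cell $j$, at most $1+T_j\sqrt A/\pi$ momenta satisfy $p_l^2\le A$. We count the indices $m\le2K$ separately, and for the others use

$$\sum_{m'\ge1}(\Lambda_j-2X_jm')_+^{1/2}\le\frac{\Lambda_j^{3/2}}{3X_j}.$$

Summing over the occupied cells of the four channels gives

$$M\le25R^6+4\sum_j\left[\frac{2(1+2\epsilon)\eta}{3\pi}\Lambda_j^{3/2}+(2K+1)\big(1+2\eta X_j\Lambda_j^{1/2}\big)+\frac{\Lambda_j}{2X_j}\right]. \tag{20}$$

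For Theorem 1(a), take

$$\epsilon=1,\qquad\eta=1/400,\qquad\alpha=\lceil C_1(L+\ln E)\rceil.$$

A large absolute constant $C_1$ ensures Eq. (19). Then $K$ and $S$ are at most $C\alpha$, $R^6\le C(E^{3/2}+\alpha^2)$, and $J\le C\ln(E+\alpha)\le C\alpha$. Summing geometric series, and using $E^{1/2}S^{2/3}\le E^{3/2}+S$, we find

$$\sum_j\Lambda_j^{3/2}\le C(E^{3/2}J+\alpha^2),\qquad\sum_jX_j\Lambda_j^{1/2}\le C(E^{3/2}+\alpha J),\qquad\sum_j\frac{\Lambda_j}{X_j}\le C(E+\alpha).$$

Hence $M\le C\alpha\,[E^{3/2}+\alpha\ln(E+\alpha)]$. The bracket is at most $C(E^{3/2}+L\ln L)$, which proves (a).

For Theorem 1(b), take

$$\epsilon=\frac{\sqrt{L+\ln E}}{\ln E},\qquad\eta=E^{-1/8},\qquad\alpha=\lceil C_1\epsilon\ln^2E\rceil.$$

For large $E$ these values are admissible. We have $S\le CE^{3/8}\ln^2E$, so that $3E^{1/4}\le R\le4E^{1/4}$ and $X_*\le5E$. Equation (19) holds because $\epsilon\alpha\ge C_1(L+\ln E)$. Also $\ln(1/\rho)\ge\frac19\ln E$, and therefore

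$$K\le C\epsilon\ln E,\qquad\Lambda_j\le(1+2\epsilon)E,\qquad J\le\frac{\frac34\ln E+C}{2\eta}.$$

The first term in the bracket of Eq. (20) contributes at most

$$4\cdot\frac{3\ln E}{8\eta}\cdot\frac{2\eta}{3\pi}E^{3/2}(1+C\epsilon)=\frac1\pi E^{3/2}\ln E\,(1+C\epsilon).$$

Since $\sum_j\eta X_j\le CE$, the second contributes at most $CK(J+E^{3/2})\le C\epsilon E^{3/2}\ln E$. The third term and the core contribute at most $CE^{3/2}$. This completes the proof of Theorem 1. ∎

**Comparison with direct-product bases.** We now prove Theorem 2(a). Let the trial space be $U_x\otimes U_y$, and put

$$Y=E_n/128,\qquad\nu=\lfloor Y^{3/2}/\pi\rfloor.$$

Suppose that $\dim U_y\le\nu/8$. We may assume that the trial space has dimension at least $n$, since otherwise $\lambda_n$ is infinite by convention.

Let $\mathcal P$ project on the first $n$ Ritz vectors, and let $\Pi$ project on the exact eigenfunctions $\psi_i$ with $E_i\le E_n/2$. We have $\sum_{k\le n}\lambda_k=\sum_iE_i\|\mathcal P\psi_i\|^2$ and $\sum_i\|\mathcal P\psi_i\|^2=n$. Hence

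$$\sum_{k\le n}(\lambda_k-E_k)\ge\sum_{i\le n}(E_n-E_i)\|(1-\mathcal P)\psi_i\|^2\ge\frac{E_n}2\|(1-\mathcal P)\Pi\|_{\rm HS}^2, \tag{21}$$

where HS denotes the Hilbert–Schmidt norm.

Let $g_1,\dots,g_\nu$ be the first $\nu$ normalized Dirichlet sine functions on $[Y,2Y]$, extended by zero. The functions $f_i=\phi_0(x;Y)g_i(y)$ are orthonormal and satisfy $Q(f_i)\le4Y=E_n/32$. Thus $\|(1-\Pi)f_i\|\le\frac14$.

The squared norms of the projections of the $g_i$ on $U_y$ sum to at most $\nu/8$. So at least $\nu/2$ indices have $\|\mathcal Pf_i\|\le\frac12$. For each of them,

$$\|(1-\mathcal P)\Pi f_i\|\ge\tfrac{\sqrt3}2-\tfrac14>\tfrac12.$$

The right side of Eq. (21) is therefore at least $\nu E_n/16$. By Eq. (2), the mean error is at least $cE_n/\ln E_n$.

The same argument applies to $U_x$. A smaller error thus requires $\dim U_x\dim U_y>\nu^2/64\ge cn^2/\ln^2n$. ∎

**Comparison with the oscillator basis.** For Theorem 2(b), let $\psi$ be the ground state. It is simple and positive, and hence invariant under the symmetries of $H$. Its Fourier transform $\tilde\psi(x,p)$ in $y$ minimizes

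$$\|\partial_xf\|^2+\|x\partial_pf\|^2+\|pf\|^2$$

among normalized functions. Replacing $f$ by $|f|$ does not increase this form, so simplicity lets us take $\tilde\psi\ge0$. It satisfies

$$\partial_x^2\tilde\psi+x^2\partial_p^2\tilde\psi=(p^2-E_1)\tilde\psi.$$

Given $x_0\ge1$ and $p_0$, put $\sigma=\sqrt{x_0}+|p_0|$ and rescale the box

$$|x-x_0|\le\frac1{2\sigma},\qquad|p-p_0|\le\frac{x_0}{2\sigma}$$

to a fixed square. The equation becomes uniformly elliptic, in divergence form, with a uniformly bounded potential. Harnack's inequality [20] bounds the ratio of the maximum and minimum of $\tilde\psi$ on the half-size box by an absolute constant.

Harnack's inequality and evenness in $x$ also show that $\tilde\psi(1,0)>0$, since otherwise $\tilde\psi$ would vanish identically. A chain of at most $Cx^{3/2}$ half-size boxes joins $(1,0)$ to $(x,0)$. A further $C(1+p^2/x)$ boxes join $(x,0)$ to $(x,p)$. Therefore

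$$\tilde\psi(x,p)\ge\exp\big[-C(x^{3/2}+p^2/x)\big],\qquad x\ge1.$$

Integrate over unit squares near $(Y+1,0)$ and near $((1+P)^{4/5},P)$. Using $\psi(x,y)=\psi(y,x)$ for the first bound, we obtain, for all $Y,P\ge0$,

$$\|\psi\,1_{|y|>Y}\|\ge e^{-C(1+Y)^{3/2}},\qquad\|\tilde\psi\,1_{|p|>P}\|\ge e^{-C(1+P)^{6/5}}. \tag{22}$$

Let $W=L^2(\mathbb R_x)\otimes\operatorname{span}\{\phi_m(y;\omega):m\le B\}$, which contains the trial space. For $v\in W$ with $\|v\|\le1$, the ladder operators give

$$\|y^Bv\|\le\big(2\sqrt{B/\omega}\big)^B,\qquad\|p^B\tilde v\|\le\big(2\sqrt{B\omega}\big)^B.$$

The tails of $v$ beyond $Y=4\sqrt{B/\omega}$ and beyond $P=4\sqrt{B\omega}$ thus have norm at most $2^{-B}$. For every $\omega$,

$$\min(Y^{3/2},P^{6/5})\le(Y^{3/2})^{4/9}(P^{6/5})^{5/9}=(16B)^{2/3}.$$

Taking $v$ to be the projection of $\psi$ on $W$, Eq. (22) gives

$$\operatorname{dist}(\psi,W)\ge e^{-CB^{2/3}}-2^{-B}.$$

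Finally, $\lambda_1-E_1\ge(E_2-E_1)\operatorname{dist}(\psi,W)^2$, which proves Theorem 2(b). ∎

The exponent $6/5$ in Eq. (22) offers an explanation of the slow convergence reported in Refs. [11,12]. Far down a channel the wave function is narrow, so it contains large transverse momenta. A single frequency must then compromise between the length of the channel and its width. The packets (7) avoid this compromise because their transverse frequency grows with $X_j$.

Theorem 1 has three further consequences. First, $\mathcal V$ is invariant under $C_{4v}$, so $\mathcal R$ commutes with the group. Equation (3) therefore holds separately in each symmetry class, including the two-dimensional representation that Ref. [4] omits.

Second, the polynomial factors in Eq. (7) are inessential. For fixed $j$ and $l$, the kept functions $\phi_0,\dots,\phi_m$ span the first $m+1$ derivatives of $\phi_0$, counting from order zero. Finite differences replace them by equally many displaced pure Gaussians, with an arbitrarily small additional error.

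Third, Eq. (6) bounds the error of the variational dynamics by $(1+|t|)e^{-L}$. With $(1+o(1))N(E)$ packets, the TDVP thus follows every state in the spectral subspace up to $E$ for times longer than any power of $E$.

The chaos plays no role in these estimates, because Eq. (16) is used only outside the classically allowed region of phase space. The efficiency comes from the geometry of the channels. Each doubling of the distance along a channel carries of order $E^{3/2}$ states, and there are of order $\ln E$ doublings. The core and the far ends can therefore be covered generously at negligible relative cost.

The results have limits. Unlike the rule of Ref. [4], the method requires a matrix diagonalization. The constants were chosen to keep the proof short, and they make the family as specified far too large for practical use. Our comparisons are thus asymptotic, and we report no new numerical eigenvalues. We have not analyzed the conditioning of the overlap matrix, and we do not claim that the rate in Theorem 1(a) is optimal.

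In summary, variational Gaussian dynamics determines every eigenvalue of the $x^2y^2$ Hamiltonian, in every symmetry class, to any prescribed accuracy and with a proved two-sided bound. For the ground state it converges asymptotically faster than the oscillator basis. For the first $n$ levels it needs asymptotically one wavepacket per level, which no variational method can improve.
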